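# Sharp asymptotics for the number of facets of random 0/1 polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $e^{o(n)}$, the number of facets of the convex hull of $N=e^{\alpha n+o(n)}$ random vertices of the $n$-cube, for every $0<\alpha<\log 2$. It equals $\sqrt{n!}\,e^{n\varphi(\alpha)+o(n)}$, both in probability and in mean, with an explicit function $\varphi$. The count is largest for $N=(e/2)^n$, where it is $\pi^n\sqrt{n!}\,e^{o(n)}$. We also find the limiting distribution of the coordinates of a typical facet normal. The proof rests on two-sided estimates of the missing factor in the exponential Markov inequality, obtained under the conjugate measure.

## 1 Introduction

Let $X_1,\dots,X_N$ be independent random points with the uniform law $\mu$ on $\{-1,1\}^n$. Put
$$K_N=\operatorname{conv}\{X_1,\dots,X_N\},$$
and let $f(K_N)$ be its number of facets (zero if $K_N$ is not full-dimensional). Up to an affine map, $K_N$ is the standard random 0/1 polytope. Dyer, Füredi and McDiarmid [6] located the threshold for its volume at $N=(2/\sqrt e)^n$. The number of facets has been harder to find.

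Motivated by a question of Fukuda and Ziegler (see [18]), Bárány and Pór [2] proved that, for suitable $N$,
$$\mathbf E f(K_N)\ge (cn/\log n)^{n/4}.$$
Gatzouras, Giannopoulos and Markoulakis [10] improved this to
$$\mathbf E f(K_N)\ge (cn/\log n)^{n/2}.\tag{1.1}$$
In 2026, Friedland [9] removed the logarithm, and Brazitikos and Pafis [4] studied facet numbers on the scale $n^{n/2}e^{O(n)}$ for product and log-concave measures. We quote these two preprints for context only, without having examined their proofs. In the opposite direction, the best estimate known to us for exponentially large $N$ is
$$f(K_N)\le 30\,(n-2)!\tag{1.2}$$
for large $n$. It is due to Fleiner, Kaibel and Rote [8] and holds for every 0/1 polytope. These bounds leave a gap of about $n^{n/2}$.

The purpose of this paper is to close that gap and to identify the exponential term as well, in the whole range $N=e^{\alpha n+o(n)}$, $0<\alpha<\log2$.

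The method comes from sharp large deviations. Let $S$ be a sum of independent centered variables with variance $\sigma^2$, satisfying Bernstein's condition with parameter $\epsilon$. Fan, Grama and Liu [7] completed an inequality of Talagrand [15] to the equality
$$\mathbf P(S>x\sigma)=\inf_{\lambda\ge0}\mathbf Ee^{\lambda(S-x\sigma)}\Big((1-\Phi(x))e^{x^2/2}+O(\epsilon/\sigma)\Big),\qquad 0\le x\le c\sigma/\epsilon .\tag{1.3}$$
They pass to the conjugate measure and apply a normal approximation there, which controls the missing factor from both sides.

We apply this idea to all hyperplanes at once. A facet arises when $n$ sample points lie on a hyperplane and none lies beyond it. The mass near the hyperplane and the mass beyond it carry the same missing factor, and their ratio enters the count to the power $n$. Hence we need the factor with relative error $o(1)$. This is possible unless many coordinates of the normal are nearly equal. For the remaining normals, a cruder two-sided estimate combines with the upper bound theorem to show that they are negligible.

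Section 2 states the results, and Section 3 compares them with earlier ones. Section 4 contains auxiliary results. Sections 5–7 contain the proofs.

## 2 Main results

Throughout, $\alpha\in(0,\log2)$ is fixed, $\log N=\alpha n+o(n)$, and $n$ is large. Constants $c,C>0$ may depend on $\alpha$ and on other fixed parameters. Let
$$h(z)=\tfrac{1+z}2\log(1+z)+\tfrac{1-z}2\log(1-z),\qquad A(dz)=\frac{dz}{\sqrt{1-z^2}},\qquad |z|\le1 .$$
The Cramér transform of $\mu$ is $\Lambda^*(z)=\sum_i h(z_i)$. Define
$$\varphi(\alpha)=\min_{\beta\in\mathbf R}\Big\{\beta\alpha+\log\int_{-1}^1e^{-\beta h}\,dA\Big\}.\tag{2.1}$$
The expression in braces is strictly convex in $\beta$ and tends to $\infty$ as $|\beta|\to\infty$. We write $\beta(\alpha)$ for its minimizer.

**Theorem 2.1.** *As $n\to\infty$,*
$$\frac1n\log\frac{\mathbf Ef(K_N)}{\sqrt{n!}}\to\varphi(\alpha),\qquad\text{and}\qquad \frac1n\log\frac{f(K_N)}{\sqrt{n!}}\to\varphi(\alpha)\quad\text{in probability}.$$

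The most favorable number of points has a closed form.

**Corollary 2.2.** *The function $\varphi$ is concave, and its unique maximum is $\varphi(1-\log2)=\log\pi$. In particular, for $N=\lfloor(e/2)^n\rfloor$, with probability tending to one,*
$$f(K_N)=\Big(\frac{\pi^2n}{e}\Big)^{n/2}e^{o(n)}.$$

The next result describes a typical facet $F$. Let $z(F)$ be the minimizer of $\Lambda^*$ on $\operatorname{aff}F\cap[-1,1]^n$. With probability tending to one, $(\operatorname{artanh}z_i(F))_{i\le n}$ is an outer normal of $F$ for every $F$ not contained in a facet of the cube; see Section 4. Let $\pi_\alpha$ be the probability law proportional to $e^{-\beta(\alpha)h}dA$.

**Theorem 2.3.** *Let $\psi$ be Lipschitz on $[-1,1]$ and let $\eta>0$. With probability tending to one, all but a fraction $e^{-cn}$ of the facets satisfy*
$$\Big|\frac1n\sum_{i=1}^n\psi(z_i(F))-\int\psi\,d\pi_\alpha\Big|\le\eta .$$

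For $N=\lfloor(e/2)^n\rfloor$, the coordinates of a typical normal therefore follow the density $1/(\pi\cosh u)$.

## 3 Some comparisons

### 3.1 Comparison with earlier bounds

Theorem 2.1 gives $f(K_N)=(c_\alpha n)^{n/2}e^{o(n)}$ with $c_\alpha=e^{2\varphi(\alpha)-1}$. It supplies the exact constant in lower bounds of the form $(cn)^{n/2}$, and it improves (1.2) for $K_N$ by a factor $n^{n/2+o(n)}$. Since $2/\sqrt e<e/2$, the number of facets keeps growing exponentially after $K_N$ has filled almost all of the cube.

We make no claim about the largest number of facets of an arbitrary 0/1 polytope. For that question we recall an announcement by Castillo and Ferroni of explicit examples with $n^{n-o(n)}$ facets. We also do not treat the endpoints $\alpha=0$ and $\alpha=\log 2$.

### 3.2 Comparison with Gaussian polytopes

Since $h(z)\sim z^2/2$ at the origin, Laplace's method gives $\varphi(\alpha)=\frac12\log(4\pi e\alpha)+o(1)$ as $\alpha\to0$. For small $\alpha$ the count is thus close to $(4\pi\log N)^{n/2}$, the value for Gaussian points (Böröczky, Lugosi and Reitzner [3]). The Gaussian value increases with $N$, whereas $\varphi$ decreases beyond $1-\log2$.

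## 4 Auxiliary results

For $\theta\in\mathbf R^n$ put $\Lambda(\theta)=\sum_i\log\cosh\theta_i$ and $\ell_\theta(x)=\langle\theta,x\rangle-\Lambda(\theta)$. The *conjugate measure* is $d\mu_\theta=e^{\ell_\theta}d\mu$, with expectation $\mathbf E_\theta$. Under $\mu_\theta$ the coordinates are independent, with means $m_i=\tanh\theta_i$ and variances $v_i=1-m_i^2$. Write
$$y=x-m,\quad L(x)=\langle\theta,y\rangle,\quad I=\Lambda^*(m),\quad\sigma^2=\sum_i\theta_i^2v_i\le n,\quad p=\mu(L>0).$$
We display the dependence on $\theta$ only when needed. We have
$$d\mu=e^{-I-L}d\mu_\theta,\qquad \Lambda^*(z)=I+L(z)+D(z),\qquad D(z)\ge\tfrac12|z-m|^2.\tag{4.1}$$
Here $D(z)$ is the relative entropy, with respect to $\mu_\theta$, of the product law with mean $z$. The last bound is Pinsker's inequality.

Note that $\mathbf E_\theta|y_i|=v_i$, $\mathbf E_\theta|y_i|^3\le2v_i$ and $\mathbf E_\theta y_i^4\le4v_i$. The indices with $|\theta_i|>\log n$ contribute $o(n^{-1/2})$ to $\sum|\theta_i|^kv_i$ for $k=3,4$. Hence, if $\sigma^2\ge n^{-1/2}$,
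$$\sum_i\mathbf E_\theta|\theta_iy_i|^3\le4\sigma^2\log n,\qquad \mathbf E_\theta L^4\le3\sigma^4+8\sigma^2\log^2n.\tag{4.2}$$

The first lemma bounds the missing factor on both sides, without any arithmetic assumption on $\theta$.

**Lemma 4.1.** *For $\theta\neq0$,*
$$p\ge e^{-I}\,\frac{\mathbf E_\theta|L|}{4\|\theta\|_1}.\tag{4.3}$$
*If $\sigma^2\ge n^{-1/2}$, then for every real $b$,*
$$\mu(\langle\theta,x\rangle\ge b)\le Ce^{\Lambda(\theta)-b}\,\frac{\log n}{\sigma}.\tag{4.4}$$

*Proof.* By symmetry assume $\theta\ge0$. Conditioning on the other coordinates gives
$$\mathbf E_\theta[y_i\mathbf 1_{\{L>0\}}]=(1-m_i)\,\mu_\theta(x_i=1,\ 0<L\le2\theta_i)\le(1-m_i)e^{I+2\theta_i}p\le2e^Ip.$$
Multiply by $\theta_i$ and sum. Since $\mathbf E_\theta L^+=\frac12\mathbf E_\theta|L|$, we get (4.3).

By (4.2) and the Berry–Esseen inequality [14], under $\mu_\theta$ the variable $L$ falls in any unit interval with probability at most $C\log n/\sigma$. The left side of (4.4) equals
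$$e^{\Lambda(\theta)-b}\,\mathbf E_\theta\big[e^{-(\langle\theta,x\rangle-b)};\ \langle\theta,x\rangle\ge b\big].$$
Summing over unit intervals proves (4.4). ∎

Set
$$\kappa=(\log n)^{-1/16},\qquad\varepsilon=\kappa^2,\qquad Z(\theta,t)=\frac{e^{-t}}{\sqrt{2\pi}\,\sigma(\theta)},$$
and let $g$ be the $N(0,\varepsilon^2)$ density. Call $\theta$ *regular* if
$$\sum_iv_i\sin^2(\tau\theta_i)\ge n^{2/5}\tau^2\qquad\text{for all }|\tau|\le(\log n)^{2/3}.$$
The next lemma is a uniform estimate of Bahadur–Rao type [1].

**Lemma 4.2.** *Uniformly in regular $\theta$, real $t$ and $i\le n$,*
$$\int g(\ell_\theta-t)\,d\mu\le(1+o(1))Z(\theta,t),\qquad\int y_i^2\,g(\ell_\theta-t)\,d\mu\le(1+o(1))v_iZ(\theta,t),\tag{4.5}$$
$$p\ge(1-o(1))Z(\theta,I),\qquad\mu(L=0)\le3\varepsilon Z(\theta,I).\tag{4.6}$$

*Proof.* Letting $\tau\to0$ shows that $\sigma^2\ge n^{2/5}$. Let $\chi(\tau)=\mathbf E_\theta e^{\mathrm i\tau L}$. By (4.2) and [13, Chapter V, Lemma 1],
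$$|\chi(\tau)-e^{-\sigma^2\tau^2/2}|\le C\sigma^2(\log n)|\tau|^3e^{-\sigma^2\tau^2/3},\qquad|\tau|\le c/\log n.$$
For $c/\log n\le|\tau|\le(\log n)^{2/3}$, regularity gives
$$|\chi(\tau)|^2=\prod_i\big(1-v_i\sin^2(\tau\theta_i)\big)\le e^{-n^{1/3}}.$$
The integral of $e^{-\varepsilon^2\tau^2/2}$ over larger $|\tau|$ is $o(1/n)$. Fourier inversion now shows that, uniformly in $u$,
$$q(u):=\mathbf E_\theta\,g(u-L)=\frac{e^{-u^2/2\sigma^2}+o(1)}{\sqrt{2\pi}\,\sigma}.\tag{4.7}$$
The same proof works with one summand of $L$ deleted, because $\theta_i^2v_i\le1$.

Since $e^{-u}g(u-t)=e^{-t+\varepsilon^2/2}g(u-t+\varepsilon^2)$, (4.7) yields the first bound in (4.5). Conditioning on $x_i$ yields the second. The bound on $\mu(L=0)$ follows from the first bound with $t=I$.

Finally, let $F(u)=e^{-u}\mathbf 1_{\{u>\kappa\}}$. Then $(F*g)(u)\le e^{-u+\varepsilon^2/2}$ for all $u$. For $u\le0$ we also have $(F*g)(u)\le e^{-(\kappa^2+u^2)/2\varepsilon^2}=o(1)g(u)$. Therefore
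$$\frac{1+o(1)}{\sqrt{2\pi}\,\sigma}=\int Fq=\mathbf E_\theta(F*g)(L)\le e^{\varepsilon^2/2}e^Ip+o(1)q(0),$$
which gives the bound on $p$. ∎

We need one fact from discrete geometry. The sampling argument is that of Clarkson and Shor [5].

**Lemma 4.3.** *Let $n/2\le d\le n$ and $2n\le k\le M$. Consider a family of at most $M$ points in $\mathbf R^d$, with repetitions allowed. Its convex hull has at most $C^n(M/n)^{d/2}$ facets. At most $(Ck/n)^n(M/n)^{d/2}$ subfamilies of size at most $k$ can be cut off by a closed half-space.*

*Proof.* By the upper bound theorem [12], a $d$-polytope with at most $j$ vertices has at most $2\binom j{\lfloor d/2\rfloor}$ facets. This proves the first assertion.

For the second, we may assume that there are more than $d$ points. We may also assume general position, since a small perturbation preserves every cut. Each cut is then obtained from an oriented hyperplane through $d$ points, with at most $k$ points on its positive side, by adding some of those $d$ points.

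Let $G$ be the number of such hyperplanes. Keep each point independently with probability $n/k$. A given hyperplane keeps its $d$ points and loses all points on its positive side with probability at least $(n/k)^de^{-2n}$. The upper bound theorem gives $G(n/k)^de^{-2n}\le2\binom M{\lfloor d/2\rfloor}$. The number of cuts is at most $2^dG$. ∎

We now attach a conjugate measure to each facet. Let $T=\{x^1,\dots,x^n\}$ be affinely independent vertices of the cube, with centroid $\bar x$. Call $T$ *proper* if its affine hull misses the origin and is not of the form $\{x_i=\pm1\}$.

For proper $T$, every coordinate takes both signs on $T$, and the hull is $\{\langle u,x\rangle=b\}$ with $0<b<\|u\|_1$. The function $s\mapsto\sum u_i\tanh(su_i)$ increases from $0$ to $\|u\|_1$. So the hull equals $\{L_\theta=0\}$ for a unique $\theta=\theta(T)\ne0$. By (4.1), $m(\theta)$ minimizes $\Lambda^*$ on it. Call a proper $T$ *admissible* if
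$$p\le\frac{n\log^2n}N,\qquad\Lambda^*(\bar x)\le\log N+2\log n .$$

A *basis* is a set of $n$ affinely independent sample points in a common facet of $K_N$, this facet not being contained in a facet of the cube. Sample points are distinguished by their indices. A basis is *good* if it is admissible and $K_N\subset\{L_\theta\le0\}$.

**Lemma 4.4.** *The probability that $K_N$ is not full-dimensional, and the expected number of bases that are not good, tend to $0$. The expected number of admissible $n$-subsets of the sample is at most $n^{5n}$. There is $a=a(\alpha)\in(0,1)$ such that every admissible $T$ has the following properties.*

1. $\log N-4\log n\le I\le\log N+2\log n$ *and* $e^{-I}\le2n^2p$.
2. $\|\theta\|_\infty\le n/2$ *and* $\|\theta\|_1\le4n\log n$.
3. *At least $an$ indices have $|\theta_i|\le1/a$.*
4. $\sigma\ge c/\sqrt{\log n}$ *and* $e^{-I}\le n^2\log^5n/(N\sigma)$.

*Proof.* Every hyperplane has $\mu$-measure at most $1/2$, and the vertices of the cube span at most $2^{n^2}$ hyperplanes. So $K_N$ is full-dimensional except with probability at most $2^{n^2-N}$. An open half-space whose closure contains the origin has measure at least $1/4$. Hence the expected number of bases that are improper, or for which $K_N\not\subset\{L_\theta\le0\}$, is at most $2N^n(3/4)^{N-n}\to0$.

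Let $T$ be proper, assume $\theta\ge0$, and put $W=\sum\theta_i(1-m_i)\le n$. Each $x\in T$ satisfies $2\sum_{i:x_i=-1}\theta_i=W$. Thus $\theta_i\le W/2$ for every $i$. By Jensen's inequality, $\mathbf E_\theta|L|\ge\max_i\theta_iv_i\ge W/n$. So (4.3) gives $e^{-I}\le2n^2p$.

The centroid of $n$ independent uniform vertices takes at most $(n+1)^n$ values, and it takes the value $z$ with probability at most $e^{-n\Lambda^*(z)}$. Hence
$$\mathbf P(\Lambda^*(\bar x)\ge u)\le(n+1)^ne^{-nu}.\tag{4.8}$$
It follows that the expected number of $n$-subsets with $\Lambda^*(\bar x)>\log N+2\log n$ tends to $0$.

Since $\Lambda^*(\bar x)\ge I\ge-\log(2n^2p)$, (4.8) also applies to proper bases with $K_N\subset\{L_\theta\le0\}$ and $\lambda n<Np\le2\lambda n$. Their expected number is at most $(Cn^3\lambda)^ne^{-\lambda n/2}$. The sum over $\lambda=2^j\log^2n$, $j\ge0$, tends to $0$. Property 1 is now immediate, and with (4.8) it gives the bound $n^{5n}$.

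For admissible $T$, property 1 and (4.1) give $D(\bar x)\le6\log n$. Let $\bar p_i\ge1/n$ be the frequency of $-1$ in coordinate $i$ on $T$. Since $\mu_\theta(x_i=-1)\le e^{-2\theta_i}$, the $i$-th term of $D(\bar x)$ is at least $\bar p_i(2\theta_i+\log\bar p_i-1)^+\ge(2\theta_i-\log n-1)/n$. Summation proves property 2.

Since $I=\alpha n+o(n)$ with $0<\alpha<\log2$, a small enough $a$ satisfies property 3 and also makes $E=\{i:\theta_i\ge a\}$ have at least $an$ elements. Using $\bar x_i\le1-2/n$ on $E$, and the Cauchy–Schwarz inequality off $E$, we get
$$0=L(\bar x)\le\sum_{i\in E}\theta_i\Big(1-m_i-\frac2n\Big)+C\sigma|\bar x-m|\le\frac{\sigma^2}a-2a^2+C\sigma\sqrt{\log n}.$$
Thus $\sigma\ge c/\sqrt{\log n}$. Hölder's inequality and (4.2) then give
$$\mathbf E_\theta|L|\ge\sigma^3(\mathbf E_\theta L^4)^{-1/2}\ge c\sigma(\log n)^{-3/2}.$$
Inserting this and property 2 in (4.3) completes the proof of property 4. ∎

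## 5 Proof of Theorem 2.1: the upper bound

Put $r=\lceil n(\log n)^{-3/4}\rceil$. Call an admissible $T$ *clustered* if some subinterval of $[0,1/a]$ of length at most $n^{-1/4}$ contains $2r$ of the numbers $|\theta_i|$. This depends only on the hyperplane of $T$.

### 5.1 Normals without clusters

Let $\mathcal B$ be the set of good bases that are not clustered. Let $n_T$ be the number of $n$-subsets of the sample lying in the hyperplane of $T$. Set
$$\Delta_\theta(T)=\frac{|\det(x^1,\dots,x^n)|}{\big(n!\prod_i(v_i(\theta)+\kappa)\big)^{1/2}},\qquad\Delta(T)=\Delta_{\theta(T)}(T).$$
The weights in the next proposition will be used in Sections 6 and 7.

**Proposition 5.1.** *For every real $\beta$ and every Lipschitz $\psi$,*
$$\mathbf E\sum_{T\in\mathcal B}n_T\big(1+\Delta(T)^2\big)e^{\sum_i\psi(m_i(\theta(T)))}\le\sqrt{n!}\,\Big(e^{\beta\alpha}\int e^{\psi-\beta h}dA\Big)^ne^{o(n)}.$$

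*Proof.* Fix an admissible $T$ that is not clustered. We mark its parameters $\hat\theta,\hat m,\hat I,\hat p,\hat\sigma$ with hats.

*Step 1: regularity.* Suppose that $|\theta_i-\hat\theta_i|\le n^{-1/3}$ whenever $|\hat\theta_i|\le1/a$. We claim that $\theta$ is regular.

Let $0<|\tau|\le(\log n)^{2/3}$. Only $O((\log n)^{2/3})$ points of $(\pi/\tau)\mathbf Z$ lie within distance $1$ of $[0,1/a]$. Each of them is within $n^{-1/4}/2$ of fewer than $2r$ of the numbers $|\hat\theta_i|\le1/a$. Since $r(\log n)^{2/3}=o(n)$, property 3 leaves at least $an/2$ indices with $v_i\ge c$ and $|\sin(\tau\theta_i)|\ge c|\tau|n^{-1/4}$. This proves the claim.

*Step 2: the other sample points.* If $j$ further sample points lie on the hyperplane, then $n_T=\binom{n+j}n\le(1-\kappa)^{-n-1}\kappa^{-j}$. By independence and (4.6),
$$\mathbf E[n_T\mathbf 1_{\{T\in\mathcal B\}}\mid T]\le e^{o(n)}\Big(1-\hat p+\frac{\mu(L_{\hat\theta}=0)}\kappa\Big)^{N-n}\le e^{o(n)}e^{-(1-o(1))NZ(\hat\theta,\hat I)}.\tag{5.1}$$

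*Step 3: averaging over nearby normals.* We use a regularized form of the Kac–Rice formula. Let
$$\omega(u)=(1+|u|)^{5/4},\qquad\Gamma(\theta)=\operatorname{diag}\big(n\kappa^2/\omega(\theta_i)^2\big).$$
Let $Y_\theta$ be the matrix with rows $x^j-m(\theta)$, and put $G_\theta=Y_\theta^{\mathsf T}Y_\theta+\Gamma(\theta)$.

Take a centered Gaussian vector $w$ with covariance $\varepsilon^2G_{\hat\theta}^{-1}$. Its density is at most $(\det G_{\hat\theta})^{1/2}\prod_jg((Y_{\hat\theta}w)_j)$. Also $\operatorname{Var}w_i\le\kappa^2\omega(\hat\theta_i)^2/n$. Hence the set $U$ of all $w$ satisfying
$$\sum_i\frac{w_i^2}{\omega(\hat\theta_i)^2}\le2\kappa^2,\qquad|w_i|\le n^{-2/5}\omega(\hat\theta_i)\quad(i\le n)$$
has probability at least $1/3$. Consequently
$$1\le3(\det G_{\hat\theta})^{1/2}\int_U\prod_jg((Y_{\hat\theta}w)_j)\,dw.\tag{5.2}$$

Let $w\in U$ and $\theta=\hat\theta+w$. By Step 1, $\theta$ is regular. By property 2, $|w_i|\le n^{-1/8}(1+|\hat\theta_i|)$, so $\omega(\theta_i)=(1+o(1))\omega(\hat\theta_i)$. Between $\hat\theta_i$ and $\theta_i$, the derivatives of $\tanh u$, $\cosh^{-2}u$, $u/\cosh u$ and $h(\tanh u)$ are bounded by $C\omega(\hat\theta_i)^{-2}$. It follows that
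$$|m_i-\hat m_i|+|v_i-\hat v_i|\le Cn^{-2/5},\qquad|\sigma-\hat\sigma|\le C\kappa,\qquad|I-\hat I|\le C\sqrt n,$$
$$0\le\delta(w):=\Lambda(\theta)-\Lambda(\hat\theta)-\langle w,\hat m\rangle\le C\kappa^2.$$
Moreover,
$$\ell_\theta(x^j)=\hat I-\delta(w)+(Y_{\hat\theta}w)_j.$$

Let $t$ be the multiple of $n^{-4}$ nearest to $\hat I-\delta(w)$. Then $|t-\log N|\le5\log n$ and $Z(\theta,t)=(1+o(1))Z(\hat\theta,\hat I)$. Since $|(Y_{\hat\theta}w)_j|\le2n^2$, the product in (5.2) is at most $2\prod_jg(\ell_\theta(x^j)-t)$.

The matrices $Y_\theta^{\mathsf T}Y_\theta$ and $Y_{\hat\theta}^{\mathsf T}Y_{\hat\theta}$ differ by a matrix of rank at most two and norm $O(n^2)$. Also $\Gamma(\theta)\ge n^{-2}$. Hence $\det G_{\hat\theta}\le e^{o(n)}\det G_\theta$. Finally, $\Delta(T)\le e^{o(n)}\Delta_\theta(T)$ and $\sum\psi(\hat m_i)=\sum\psi(m_i)+o(n)$.

Combine (5.1) and (5.2), and average over $T$. The expectation in the proposition is at most
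$$e^{o(n)}\binom Nn\sum_t\int_\Theta e^{-(1-o(1))NZ(\theta,t)}e^{\sum\psi(m_i)}\,\mathcal J(\theta,t)\,d\theta,\tag{5.3}$$
where
$$\mathcal J(\theta,t)=\int(\det G_\theta)^{1/2}(1+\Delta_\theta^2)\prod_jg(\ell_\theta(x^j)-t)\,\mu(dx^j).$$
Here $\Theta$ is the set of regular $\theta$ with $|I(\theta)-\log N|\le C\sqrt n$, and $t$ takes at most $n^5$ values.

*Step 4: determinants.* Fix $\theta\in\Theta$ and $t$. Let $Z'=(1+o(1))Z(\theta,t)$ be the bound in (4.5), and let $d\nu=g(\ell_\theta-t)\,d\mu/Z'$. Then $\nu$ has mass at most $1$, $\int y_i^2d\nu\le v_i$, and $d\nu/d\mu_\theta\le n$.

Expand $\det G_\theta$ in principal minors of $Y_\theta^{\mathsf T}Y_\theta$. The Cauchy–Binet formula and Hadamard's inequality give
$$\int\det G_\theta\,d\nu^{\otimes n}\le\sum_{E\subset[n]}\frac{n!}{(n-|E|)!}\prod_{i\in E}v_i\prod_{i\notin E}\frac{n\kappa^2}{\omega(\theta_i)^2}\le n!\,e^{\kappa n}\prod_i\Big(v_i+\frac\kappa{\omega(\theta_i)^2}\Big).\tag{5.4}$$
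The last step uses $(n\kappa)^j/j!\le e^{\kappa n}$.

We next show that
$$\int\Delta_\theta^4\,d\nu^{\otimes n}\le e^{o(n)},\tag{5.5}$$
by the distance-to-subspace argument of Tao and Vu [17]. Let $S=\operatorname{diag}((v_i+\kappa)^{-1/2})$, and let $P$ be the orthogonal projection onto $(Sm)^\perp$. Expanding along the direction $Sm$ gives
$$|\det(Sx^1,\dots,Sx^n)|\le\sqrt{n/\kappa}\,\sum_jV_j,$$
where $V_j$ is the volume of the parallelepiped spanned by the vectors $PS(x^l-m)$, $l\ne j$. This volume is a product of successive distances $|P_ESy|$. The subspace $E$ depends only on the earlier vectors, and its dimension $k$ runs from $n-1$ down to $1$.

Under $\mu_\theta$, the coordinates of $Sy$ are independent and centered, with variances at most $1$ and ranges of length at most $2/\sqrt\kappa$. Talagrand's inequality for convex Lipschitz functions [16] gives
$$\mu_\theta\big(|P_ESy|>\sqrt k+u\big)\le Ce^{-c\kappa u^2}.$$
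Taking $u=\log n$ and using $d\nu/d\mu_\theta\le n$, we get $\int|P_ESy|^4d\nu\le(\sqrt k+2\log n)^4$. The product of these bounds over $k$ is at most $(n!)^2e^{o(n)}$. This proves (5.5).

*Step 5: integration.* By (5.4), (5.5) and the Cauchy–Schwarz inequality,
$$\mathcal J(\theta,t)\le e^{o(n)}Z(\theta,t)^n\sqrt{n!}\,\prod_i\Big(\frac1{\cosh\theta_i}+\frac{\sqrt\kappa}{\omega(\theta_i)}\Big).$$
The missing factor now cancels, because
$$\sup_{Z>0}\binom NnZ^ne^{-(1-o(1))NZ}\le e^{o(n)}.$$
On $\Theta$ we have $1\le e^{\beta(\alpha n-I)+o(n)}$. Thus (5.3) is at most
$$e^{o(n)}\sqrt{n!}\,\bigg(e^{\beta\alpha}\int_{\mathbf R}e^{(\psi-\beta h)(\tanh u)}\Big(\frac1{\cosh u}+\frac{\sqrt\kappa}{\omega(u)}\Big)du\bigg)^n.$$
Since $1/\omega$ is integrable and $\kappa\to0$, the substitution $z=\tanh u$ finishes the proof. ∎

### 5.2 Normals with a cluster

**Proposition 5.2.** *The expected number of facets having a good clustered basis is at most $(\log n)^{Cn}n^{n/2-r/4}$.*

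*Proof.* Fix a clustered $T$, and change signs so that $\theta\ge0$. We construct two half-spaces containing $T$. The first belongs to a small family. The second contains few sample points, and its normal is discretized on $r$ coordinates. Both constructions use random rounding, in the spirit of [11].

Split the $2r$ indices of a cluster into the set $B_0$ of the $r$ smallest $\theta_i$ and the set $B_1$ of the others. Let $\gamma=\max_{B_0}\theta_i$. Let $\vartheta$ be the least integer power of $2$ with $\vartheta\ge\max(\gamma,n^{-1/4})$, and put $\rho=\gamma/\vartheta\le1$. Then $\gamma\le\theta_i\le2\vartheta\le4/a$ on $B_1$.

Let $s$ be the least power of $2$ with $s\ge\max(\sigma,1)$. Then $s\le2\sqrt n$ and, by property 4, $s\le C\sigma\sqrt{\log n}$. Put $d=n-r$.

*Step 1: if $\gamma>0$, then $\mu(L>-2\rho)\le Cp$.* Let $q(x)$ count the minus signs of $x$ in $B_1$. Put $q_0=\lceil r/(1+e^{5\vartheta})\rceil$ and $j=\lceil1/\vartheta\rceil$.

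Under $\mu_\theta$, each of these signs is minus with probability at least $1/(1+e^{4\vartheta})$. Hoeffding's inequality, (4.1) and property 1 give
$$\mu(L>-2\rho,\ q<q_0)\le e^{-I+2}e^{-cr/\sqrt n}\le p.$$

Suppose that $L(x)>-2\rho$ and $q(x)\ge q_0$. Changing any $j$ minus signs in $B_1$ raises $L$ by at least $2j\gamma\ge2\rho$, so it produces a point of $\{L>0\}$. There are at least $\binom{q_0}j$ ways to do this. Each resulting point arises in at most $\binom{r-q_0+j}j$ ways. The ratio of the second number to the first is at most
$$\Big(\frac{r-q_0+j}{q_0-j}\Big)^j\le\big(e^{5\vartheta}(1+Cj/r)\big)^j\le C,$$
since $j\vartheta\le C$ and $j^2=o(r)$. The claim follows.

*Step 2: rounding on $B_0$.* If $\gamma=0$, set $e_i=0$ for $i\in B_0$. Otherwise $\theta_i/\gamma\in[1-2n^{-1/4}/\vartheta,\,1]$ on $B_0$. Round these numbers independently and without bias to neighboring multiples $e_i$ of $1/(\vartheta\sqrt n\log^2n)$. Given $\vartheta$, each $e_i$ has at most $Cn^{1/4}\log^2n$ possible values, and
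$$|\gamma e_i-\theta_i|\le\frac\rho{\sqrt n\log^2n}.$$

Put $R(x)=\sum_{i\in B_0}(\gamma e_i-\theta_i)y_i$. By Hoeffding's inequality and a union bound, we can fix the rounding so that $|R|\le\rho$ on $T$. For $\gamma>0$ define
$$H_2=\{L+R\ge-\rho\}\supset T.$$
Hoeffding's lemma under $\mu_\theta$, with $u=\rho^{-1}\log^4n$, gives
$$\mathbf E_\theta[e^R;R\ge\rho]\le e^{\rho-u\rho}\,\mathbf E_\theta e^{uR}\le e^{1-\frac12\log^4n}.$$
By Step 1 and property 1,
$$\mu(H_2)\le\mu(L>-2\rho)+e^{-I+\rho}\,\mathbf E_\theta[e^R;R\ge\rho]\le Cp\le\frac{Cn\log^2n}N.\tag{5.6}$$

*Step 3: rounding the whole normal.* We define a vector $\theta'$. On $B_0$ put $\theta_i'=\gamma'e_i$, where $\gamma'$ is $\gamma$ rounded down to a multiple of $n^{-2}$. Let
$$J=\{i\notin B_0:\ n^{-2}\le\theta_i\le\log^3n\}.$$
For $i\notin B_0\cup J$, round $\theta_i$ down to a multiple of $n^{-2}$. By property 2, at most $4n/\log^2n$ of these values are nonzero.

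On $J$, set
$$\lambda=\frac1{s^2\log^8n},\qquad\zeta=\frac1{s\log^5n},\qquad\tilde\theta_i=\theta_i-2\lambda\theta_i^2m_i .$$
Round the $\tilde\theta_i$ independently and without bias to neighboring powers $\theta_i'$ of $1+\zeta$. Each $\theta'_i$ has at most $Cs\log^6n$ possible values, and $|\theta_i'-\theta_i|\le3\zeta\theta_i$.

For $x\in T$ let $Q=\sum_J\theta_i^2y_i^2$. The identity $y_i^2=v_i-2m_iy_i$ gives
$$\sum_J(\tilde\theta_i-\theta_i)y_i\ge\lambda Q-\lambda\sigma^2\ge\lambda Q-1.$$
By Hoeffding's inequality,
$$\mathbf P\Big(\sum_J(\theta_i'-\tilde\theta_i)y_i<-1-\lambda Q\Big)\le\exp\Big(-\frac{2(1+\lambda Q)^2}{\zeta^2Q}\Big)\le e^{-8\log^2n}.$$
Thus we can fix the rounding so that $\langle\theta',y\rangle\ge-4$ on $T$. With the integer $b'=\lfloor\langle\theta',m\rangle\rfloor-4$, we have
$$H_1=\{\langle\theta',x\rangle\ge b'\}\supset T.$$

By construction, $\|\theta'-\theta\|_\infty\le1$ and $\sum(\theta_i'-\theta_i)^2v_i\le C/\log^4n$. Shifting $u$ by at most $1$ changes $\cosh^{-2}u$ by a factor at most $e^2$. Therefore $\Lambda(\theta')-b'\le-I+C$ and $\sigma(\theta')\ge c\sigma$. Apply (4.4) to $\theta'$ and use property 4:
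$$\mu(H_1)\le Ce^{-I}\frac{\log n}\sigma\le\frac{Cn^2\log^7n}{Ns^2}.\tag{5.7}$$

*Step 4: counting.* Fix one choice of the roundings for each $T$. Put
$$M=\lceil n^2s^{-2}\log^8n\rceil,\qquad k=\lceil n\log^3n\rceil.$$
Given $T$, the other sample points are independent of $H_1$ and $H_2$. By (5.6), (5.7) and Chernoff's bound, the probability that $H_1$ contains more than $M$ sample points, or $H_2$ more than $k$, is at most $e^{-cn\log^3n}$. By Lemma 4.4, the expected number of admissible subsets for which this happens tends to $0$. We discard them.

The *code* of $T$ consists of the signs, the sets $B_0$ and $J$, and the data $s,\vartheta,\gamma',e,\theta',b'$. The code determines $H_1$. For given $s$, there are at most
$$(\log n)^{Cn}\,n^{r/4}s^d\tag{5.8}$$
codes. Fix one for which $H_1$ contains at most $M$ sample points.

Consider first the bases with this code and $\gamma>0$. Map the sample points in $H_1$ to $\mathbf R^{d+1}$ by
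$$x\mapsto\Big((x_i)_{i\notin B_0},\ \sum_{i\in B_0}e_ix_i\Big).$$
The set $H_2$ is the preimage of a half-space under this map. By Lemma 4.3, there are at most $(Ck/n)^n(M/n)^{(d+1)/2}$ possibilities for the set of sample points in $H_1\cap H_2$. Each such set contains at most $\binom kn\le(ek/n)^n$ candidates for $T$.

Now consider the bases with $\gamma=0$. Their normals vanish on $B_0$. Project the sample points in $H_1$ onto the other $d$ coordinates. The hyperplane of $T$ is then determined by a facet of the convex hull of the projected points, or by their affine hull. Lemma 4.3 bounds the number of such hyperplanes by $C^n(M/n)^{d/2}$.

In both cases, one code accounts for at most $(\log n)^{Cn}(n/s^2)^{d/2}$ facets. On multiplying by (5.8), the powers of $s$ cancel. There are $O(\log n)$ values of $s$, and $r/4+d/2=n/2-r/4$. The proposition follows. ∎

Since $r\log n\ge n(\log n)^{1/4}$, the bound in Proposition 5.2 is $\sqrt{n!}\,e^{-nu_n}$ with $u_n\to\infty$. At most $2n$ facets of $K_N$ lie in facets of the cube, and every other facet has a basis. Lemma 4.4 and Propositions 5.1 and 5.2, with $\psi=0$ and $\beta=\beta(\alpha)$, now give
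$$\mathbf Ef(K_N)\le\sqrt{n!}\,e^{n\varphi(\alpha)+o(n)}.$$
Markov's inequality gives the upper bound in probability.

## 6 Proof of Theorem 2.1: the lower bound

As in [2, 10], we compare the facets of $K_N$ with a level set of $\Lambda^*$. Proposition 5.1 makes the comparison exact on the exponential scale.

Fix $\xi<1$ with $h(\xi)>\alpha$. Define $\varphi_\xi(\alpha)$ by (2.1), with the integral restricted to $[-\xi,\xi]$. As $\xi\uparrow1$, the minimizers stay bounded, and Dini's theorem gives $\varphi_\xi(\alpha)\to\varphi(\alpha)$. Put
$$V=A^{\otimes n},\qquad t_0=\log N-4\log n,\qquad R_0=\{x\in[-\xi,\xi]^n:\ t_0-\log n\le\Lambda^*(x)\le t_0\}.$$

Choose $\beta_n$ so that $h$ has mean $(t_0-\frac12\log n)/n$ under the law proportional to $e^{-\beta_nh}dA$ on $[-\xi,\xi]$. The sequence $\beta_n$ converges. By the Berry–Esseen inequality, $R_0$ has probability at least $c/\sqrt n$ under the $n$-fold product of this law. Undoing the change of measure gives
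$$V(R_0)\ge e^{n\varphi_\xi(\alpha)-o(n)}.\tag{6.1}$$

Remove from $R_0$ all points for which $r$ of the numbers $|x_i|$ lie in an interval of length $3n^{-1/4}$. The removed set has $V$-measure at most $C^nn^{-r/4}$. So the remaining set $R$ also satisfies (6.1).

By Lemma 4.4, with probability tending to one, $K_N$ is full-dimensional and all bases are good. On this event the origin is interior to $K_N$. Also $R\subset K_N$, since for $x\in R$ and every basis,
$$L_\theta(x)\le\Lambda^*(x)-I\le0.$$

Let $\eta=7\log n/t_0$. For $x\in R$, convexity gives
$$\Lambda^*((1+\eta)x)\ge(1+\eta)\Lambda^*(x)\ge\log N+\log n.$$
If a point $z$ of the open cube lies in $K_N$, then every closed half-space containing $z$ contains a sample point. Hence $\mathbf P(z\in K_N)\le Ne^{-\Lambda^*(z)}$. Consequently, with probability tending to one, the set
$$R'=\{x\in R:\ (1+\eta)x\notin K_N\}$$
satisfies $V(R')\ge V(R)/2$.

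Take $x\in R'$. Some $z=(1+\eta')x$ with $0\le\eta'<\eta$ lies on the boundary of $K_N$, and $z$ is interior to the cube. By Carathéodory's theorem, $z\in\operatorname{conv}T$ for a basis $T$. Thus $x\in\operatorname{conv}(\{0\}\cup T)$. With $\theta=\theta(T)$, (4.1) gives
$$\tfrac12|z-m|^2\le\Lambda^*(z)-I\le\Lambda^*(x)+C\eta n-t_0\le C\log n.$$
Hence $|x-m|\le C\sqrt{\log n}$.

This has two consequences. First, $|x_i-m_i|\le n^{-1/4}$ for all but $o(r)$ indices. If $T$ were clustered, $x$ would have been removed from $R_0$. So $T\in\mathcal B$. Second,
$$\prod_i(v_i+\kappa)\le e^{o(n)}\prod_i(1-x_i^2).$$

The simplex $\operatorname{conv}(\{0\}\cup T)$ has volume $|\det(x^1,\dots,x^n)|/n!$. The points of $R'$ assigned to $T$ therefore have $V$-measure at most $e^{o(n)}\Delta(T)/\sqrt{n!}$. Summing over $T$ gives
$$\sum_{T\in\mathcal B}\Delta(T)\ge\sqrt{n!}\,e^{n\varphi_\xi(\alpha)-o(n)}.\tag{6.2}$$

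All bases of one facet have the same value of $n_T$, and there are at most $n_T$ of them. Hence $\sum_{T\in\mathcal B}1/n_T\le f(K_N)$. By the Cauchy–Schwarz inequality,
$$\Big(\sum_{T\in\mathcal B}\Delta(T)\Big)^2\le f(K_N)\sum_{T\in\mathcal B}n_T\Delta(T)^2.$$
By Proposition 5.1 and Markov's inequality, the last sum is at most $\sqrt{n!}\,e^{n\varphi(\alpha)+o(n)}$ with probability tending to one. Together with (6.2), this yields
$$f(K_N)\ge\sqrt{n!}\,e^{n(2\varphi_\xi(\alpha)-\varphi(\alpha))-o(n)}$$
with probability tending to one. Letting $\xi\uparrow1$ gives the lower bound in probability, and hence also in mean. This completes the proof of Theorem 2.1. ∎

## 7 Proofs of Corollary 2.2 and Theorem 2.3

### 7.1 Proof of Corollary 2.2

The function $\varphi$ is concave because it is a minimum of affine functions. Taking $\beta=0$ in (2.1) gives $\varphi\le\log\pi$. Equality holds exactly when $\beta(\alpha)=0$, that is, when $\alpha=\pi^{-1}\int h\,dA$.

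Under $A/\pi$, the variable $U=(1+z)/2$ has the Beta$(\frac12,\frac12)$ law, and $\mathbf E[U\log U]=\frac12-\log2$. Thus
$$\pi^{-1}\int h\,dA=\log2+2\,\mathbf E[U\log U]=1-\log2 .$$
Theorem 2.1 and Stirling's formula give the last assertion. ∎

### 7.2 Proof of Theorem 2.3

We may assume $\int\psi\,d\pi_\alpha=0$. For a facet $F$ with a basis $T\in\mathcal B$, we have $z(F)=m(\theta(T))$. Apply Proposition 5.1 with $\beta=\beta(\alpha)$ and with $\pm u\psi$ in place of $\psi$, where $u>0$. The expected number of such facets with $\pm\sum_i\psi(z_i(F))>\eta n$ is at most
$$\sqrt{n!}\,e^{n\varphi(\alpha)+o(n)}\Big(e^{-u\eta}\int e^{\pm u\psi}d\pi_\alpha\Big)^n.$$
For small $u$, the expression in parentheses is less than $1$. By Lemma 4.4 and Proposition 5.2, the expected number of facets with no basis in $\mathcal B$ is at most $\sqrt{n!}\,e^{-nu_n}$, where $u_n\to\infty$. Markov's inequality and the lower bound in Theorem 2.1 finish the proof. ∎
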